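\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{predl}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}[section]

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\clQ}{\mathcal{Q}}
\newcommand{\clP}{\mathcal{P}}
\newcommand{\La}{\Lambda}
\newcommand{\vf}{\varphi}
\newcommand{\vth}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\SLN}{{\rm SL}(N,\mathbb{C})}
\newcommand{\pf}{\noindent\underline{\emph{Proof}:}\par\smallskip}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf A Residue Proof of the Dynamical Yang--Baxter Equation\\[2mm]
for the Intermediate Elliptic $\SLN$ $R$-Matrices}\\[6mm]
Claude. Autonomous unpublished manuscript
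\end{center}

\begin{abstract}
For every factorization $N=pl$, Levin, Olshanetsky, Smirnov and Zotov found an elliptic
$R$-matrix lying between those of Baxter--Belavin and Felder. We give a short, self-contained
proof that it solves the quantum dynamical Yang--Baxter equation. By unitarity, the difference
of the two sides is an entire function of one spectral parameter. Its quasi-periodicity forces
it to vanish, except in those blocks where the two sides are visibly equal. The Fay identity,
the associative Yang--Baxter equation and the two extreme cases are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Two elliptic $R$-matrices on $\mC^N\otimes\mC^N$ have long been known. The vertex $R$-matrix
of Baxter and Belavin \cite{Baxter,Belavin} solves the ordinary Yang--Baxter equation (see
also \cite{Ch,Tr}). Felder's $R$-matrix \cite{Fe1,Fe2} solves the quantum dynamical
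Yang--Baxter (QDYB) equation.

Levin, Olshanetsky, Smirnov and Zotov \cite{LOSZ} placed both in one family, indexed by the
factorizations $N=pl$. These correspond to characteristic classes of bundles over an elliptic
curve. The vertex case is $p=1$ and Felder's case is $l=1$. Their main result
\cite[Theorem 3.1]{LOSZ} is that every member of the family solves the QDYB equation.

The equation splits into blocks labelled by ${\rm gl}(p)$ indices, and up to renaming the
indices there are sixteen of them. In \cite{LOSZ} the blocks are expanded further in the finite
Heisenberg basis and compared by means of quadratic and cubic identities for the Kronecker
function. The simplest later proof known to us is due to Sechin and Zotov \cite{SZ1}. They avoid
the second expansion by using the associative Yang--Baxter equation \cite{Pol} and a cubic
relation that follows from it, but they still go through the blocks one at a time.

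{\bf The aim of this note} is to prove the theorem for all $p$ and $l$ without that
verification (Theorem \ref{main}). We show that the QDYB equation follows from the residue,
the quasi-periodicity and the unitarity of the $R$-matrix. The first two are read off from the
definition. The third concerns only two tensor factors, and it is proved here as well. Table 1
compares the three arguments.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{6.3cm}|p{5.3cm}|}
\hline
Proof & Identities in $z-w$, $z$, $w$ used as input & Treatment of the sixteen blocks\\
\hline
\cite{LOSZ} & Fay identity; a cubic identity and its degeneration &
One at a time; three are displayed\\
\hline
\cite{SZ1} & Associative and vertex Yang--Baxter equations; a cubic matrix relation &
One at a time; one is displayed\\
\hline
This note & None &
Thirteen vanish together; the other three reduce to one symmetry\\
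\hline
\end{tabular}\\[2mm]
{\bf Table 1.} Each proof also uses unitarity or its scalar ingredients
(\ref{wp1}), (\ref{wp2}).
\end{center}

The method of comparing poles and multipliers is old. For non-dynamical equations it goes back
to Belavin \cite{Belavin} and Belavin--Drinfeld \cite{BD}; a recent application is \cite{Mo}.
For $l=1$ this route is indicated by Felder \cite{Fe1}, and that is the closest precedent for
our argument. The quasi-periodicity of the intermediate $R$-matrix is recorded in \cite{LOSZ},
but plays no part in the proof there. Our contribution is to carry the method through for all
$p$ and $l$, including the blocks with trivial multiplier. The theorem of \cite{SZ1} also covers
trigonometric and rational solutions of the associative equation, which we do not consider.

One point of normalization must be stated at the outset. The printed definition
\cite[(3.26)]{LOSZ} omits a factor $l$ in its last term. The factor is present in the
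calculation \cite[(3.34)]{LOSZ}, and we include it. We also prove that without it the equation
fails whenever $p,l>1$.

Section 2 fixes the notation and gives a vanishing lemma. Section 3 contains the properties of
the $R$-matrices, the proof of the theorem and the comparison of normalizations. The elementary
formulae we need are derived in the Appendix.

\section{Bundles over Elliptic Curves and the QDYB Equation}

\subsection{Transition Matrices}

Let $L=\mZ+\tau\mZ$ with ${\rm Im}\,\tau>0$, and let $\bfe(x)=\exp(2\pi\sqrt{-1}\,x)$. Fix
positive integers $p,l$ and put
\[
V=\mC^p\otimes\mC^l=\bigoplus_{i=1}^pV[i]\,,\qquad V[i]=e_i\otimes\mC^l\,.
\]
We call $i$ the \emph{colour} of $V[i]$, and write $V[ij]=V[i]\otimes V[j]$, and so on. For
$\bfu\in\mC^p$ define
\begin{equation}\label{trans}
\clQ=1\otimes Q\,,\qquad
G(\bfu)={\rm diag}\bigl(\bfe(u_1),\ldots,\bfe(u_p)\bigr)\otimes\La\,,
\end{equation}
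where $Q,\La$ are the $l\times l$ clock and shift matrices (\ref{QL}). These are the transition
matrices of the bundles in \cite{LOSZ}. Both preserve colours. Moreover $\clQ^l=1$, and
$G(\bfu)^l$ acts on $V[i]$ as the scalar $\bfe(lu_i)$. Over $\mC/lL$ we shall therefore meet
only scalar multipliers, and the following standard fact applies.

\begin{lem}\label{van}
Let $f$ be entire, with $f(z+l)=f(z)$ and $f(z+l\tau)=\bfe(c)f(z)$. If $c\notin L$, then $f=0$.
\end{lem}

\pf
Expand $f(z)=\sum_{n\in\mZ}f_n\bfe(nz/l)$. The second condition gives
$f_n\bigl(\bfe(n\tau)-\bfe(c)\bigr)=0$. \fin

\subsection{The Dynamical Yang--Baxter Equation}

Subscripts on an operator show the tensor factors in which it acts. Suppose that $A(\bfu)$
preserves the colour of the $m$-th factor. Then $A(\bfu-\hbar h_m)$ denotes the operator that
equals $A(\bfu-\hbar e_k)$ when this colour is $k$. For an ${\rm End}(V\otimes V)$-valued
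function $R(\bfu,z)$ put
\begin{equation}\label{XY}
\begin{aligned}
X(z)&=R_{12}(\bfu,z-w)\,R_{13}(\bfu-\hbar h_2,z)\,R_{23}(\bfu,w)\,,\\
Y(z)&=R_{23}(\bfu-\hbar h_1,w)\,R_{13}(\bfu,z)\,R_{12}(\bfu-\hbar h_3,z-w)\,.
\end{aligned}
\end{equation}
The QDYB equation \cite[(3.15)]{LOSZ} is the identity
\begin{equation}\label{qdyb}
X=Y
\end{equation}
of meromorphic functions of $\bfu,\hbar,z,w$. Our $R$-matrix depends on $\bfu$ only through
$u_{ij}=u_i-u_j$, so it makes no difference whether $\sum u_i=0$ is imposed.

\section{Elliptic $R$-Matrices for $N=pl$}

\subsection{The Vertex $R$-Matrix}

With the functions $\vf_a$ of (\ref{vf}) and the tensors $S_a$ of (\ref{Sa}), the
Baxter--Belavin $R$-matrix is
\begin{equation}\label{B}
B(x,z)=\sum_{a\in(\mZ/l\mZ)^2}\vf_a(x,z)\,S_a\ \in\ {\rm End}(\mC^l\otimes\mC^l)\,.
\end{equation}
Let $P$ be the flip of $\mC^l\otimes\mC^l$, so that $B_{21}=PBP$. The following properties are
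well known (cf.\ \cite{Belavin,RT}).

\begin{predl}\label{vertex}
The poles of $B(x,z)$ in $z$ are simple and lie in $L$. The residue at $z=0$ is $lP$, and
\begin{gather}
B(x,z+1)=Q_1^{-1}B(x,z)Q_1\,,\qquad
B(x,z+\tau)=\bfe(-x)\,\La_1^{-1}B(x,z)\La_1\,,\label{Bqp}\\
B_{21}(x,-z)=-B_{12}(-x,z)\,,\label{Bskew}\\
B_{12}(x,z)\,B_{21}(x,-z)=l^2\bigl(\wp(lx)-\wp(z)\bigr)\,.\label{Buni}
\end{gather}
\end{predl}

\pf
Everything except (\ref{Buni}) follows term by term from (\ref{vfp}), (\ref{S1}) and
(\ref{S2}).

Let $F(z)$ be the left side of (\ref{Buni}). Then $F(z)=K(z)K(-z)$, where
$K(z)=B(x,z)P=l/z+K_0+O(z)$. The terms of order $1/z$ cancel, so $C(z)=F(z)+l^2\wp(z)$ is
regular at $0$. By (\ref{Bskew}) we also have $F(z)=-B(x,z)B(-x,z)$, and (\ref{Bqp}) gives
\[
C(z+1)=Q_1^{-1}C(z)Q_1\,,\qquad C(z+\tau)=\La_1^{-1}C(z)\La_1\,.
\]
Thus $C$ is entire with periods $l$ and $l\tau$. It is therefore constant, and so commutes with
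$Q_1$ and $\La_1$. Since $C$ is a linear combination of the $S_a$, (\ref{S2}) shows that it is
a multiple of $S_0=1$. Hence $F$ equals its own $S_0$-coefficient. By (\ref{S1}), (\ref{wp1})
and (\ref{wp2}), this coefficient is
\[
\sum_a\vf_a(x,z)\vf_a(x,-z)=\sum_a\bigl(\wp(x+\om_a)-\wp(z)\bigr)
=l^2\bigl(\wp(lx)-\wp(z)\bigr)\,.
\]
\fin

\subsection{The Intermediate $R$-Matrix}

Identify $V\otimes V$ with $\mC^p\otimes\mC^p\otimes(\mC^l\otimes\mC^l)$, and let $\clP$ be the
flip of $V\otimes V$. The $R$-matrix of \cite{LOSZ} is
\begin{equation}\label{R}
R(\bfu,z)=\sum_{i,j=1}^pE_{ij}\otimes E_{ji}\otimes B(x_{ij},z)
+\sum_{i\neq j}\rho(u_{ij})\,E_{ii}\otimes E_{jj}\otimes1\,,
\end{equation}
where the $E_{ij}$ are matrix units and
\[
x_{ij}=u_{ij}+\delta_{ij}\hbar\,,\qquad \rho(x)=\pm\,l\,\phi(l\hbar,-lx)\,.
\]
Either sign may be chosen; Section \ref{norm} gives the translation to the notation of
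\cite{LOSZ}. The only property of $\rho$ that we use is the following instance of (\ref{wp1}):
\begin{equation}\label{rho}
\rho(x)\rho(-x)=l^2\bigl(\wp(l\hbar)-\wp(lx)\bigr)\,.
\end{equation}
The $B$-terms of (\ref{R}) exchange the two colours, and the $\rho$-terms leave them in place.
In particular, $R_{12}$ commutes with $h_1+h_2$.

\begin{predl}\label{props}
The poles of $R(\bfu,z)$ in $z$ are simple and lie in $L$. The residue at $z=0$ is $l\clP$, and
\begin{gather}
R_{12}(\bfu,z+1)=\clQ_1^{-1}R_{12}(\bfu,z)\,\clQ_1\,,\label{R1}\\
R_{12}(\bfu,z+\tau)=G_1(\bfu)^{-1}R_{12}(\bfu,z)\,G_1(\bfu-\hbar h_2)\,,\label{Rtau}\\
R_{12}(\bfu,z)\,R_{21}(\bfu,-z)=l^2\bigl(\wp(l\hbar)-\wp(z)\bigr)\,.\label{Runi}
\end{gather}
\end{predl}

\pf
The poles, the residue and (\ref{R1}) come directly from Proposition \ref{vertex}. On the right
side of (\ref{Rtau}), the term with $E_{ij}\otimes E_{ji}$ is conjugated by $\La_1$ and
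multiplied by $\bfe(-u_i)\,\bfe(u_j-\delta_{ij}\hbar)=\bfe(-x_{ij})$. This agrees with
(\ref{Bqp}). The $\rho$-terms are unchanged on both sides.

For (\ref{Runi}), put $\rho_{ij}=\rho(u_{ij})$ for $i\ne j$ and $\rho_{ii}=0$. Multiplying the
matrix units, we find that $R_{12}(\bfu,z)R_{21}(\bfu,-z)$ equals
\begin{multline*}
\sum_{i,j}E_{ii}\otimes E_{jj}\otimes
\bigl(B_{12}(x_{ij},z)B_{21}(x_{ij},-z)+\rho_{ij}\rho_{ji}\bigr)\\
+\sum_{i\ne j}\rho_{ij}\,E_{ij}\otimes E_{ji}\otimes
\bigl(B_{12}(u_{ij},z)+B_{21}(-u_{ij},-z)\bigr)\,.
\end{multline*}
The second sum vanishes by (\ref{Bskew}). By (\ref{Buni}), the first acts on $V[ij]$ as the
scalar
\begin{equation}\label{scal}
l^2\bigl(\wp(lx_{ij})-\wp(z)\bigr)+\rho_{ij}\rho_{ji}\,.
\end{equation}
This is the right side of (\ref{Runi}): for $i=j$ because $x_{ii}=\hbar$, and for $i\neq j$ by
(\ref{rho}). \fin

We can now prove the theorem of Levin, Olshanetsky, Smirnov and Zotov.

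\begin{theor}\label{main}
For all $p,l\geq1$, the QDYB equation (\ref{qdyb}) holds for the matrix (\ref{R}).
\end{theor}

\pf
Both sides are meromorphic, so we may fix generic $\bfu,\hbar,w$. In particular, we assume that
$w\notin L$ and that no non-trivial integer combination of $u_1,\ldots,u_p,\hbar$ lies in $L$.
Put $D(z)=X(z)-Y(z)$.

\medskip
\noindent\underline{\emph{1. Quasi-periodicity.}}
Apply (\ref{Rtau}) to the two adjacent factors that depend on $z$ in each line of (\ref{XY}).
The matrix that appears between them meets its own inverse: it is $G_1(\bfu-\hbar h_2)$ in $X$,
and $G_1(\bfu-\hbar h_3)$ in $Y$. In both cases the outer matrices are $G_1(\bfu)^{-1}$ and
$G_1(\bfu-\hbar h_2-\hbar h_3)$. They commute with the factor $R_{23}$, because $G$ preserves
colours and $R_{23}$ commutes with $h_2+h_3$. Using (\ref{R1}) in the same way, we obtain
\begin{equation}\label{Dqp}
D(z+1)=\clQ_1^{-1}D(z)\,\clQ_1\,,\qquad
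D(z+\tau)=G_1(\bfu)^{-1}D(z)\,G_1(\bfu-\hbar h_2-\hbar h_3)\,.
\end{equation}

\noindent\underline{\emph{2. Residues.}}
Modulo $L$, the only possible poles of $D$ are simple poles at $z=w$ and $z=0$. Moving a flip
past an operator exchanges the corresponding subscripts. Therefore
\[
\tfrac1l\mathop{\rm Res}_{z=w}D=
\clP_{12}R_{13}(\bfu-\hbar h_2,w)R_{23}(\bfu,w)
-R_{23}(\bfu-\hbar h_1,w)R_{13}(\bfu,w)\clP_{12}=0\,,
\]
and
\begin{equation}\label{res0}
\begin{aligned}
\tfrac1l\mathop{\rm Res}_{z=0}D
&=R_{12}(\bfu,-w)\clP_{13}R_{23}(\bfu,w)
-R_{23}(\bfu-\hbar h_1,w)\clP_{13}R_{12}(\bfu-\hbar h_3,-w)\\
&=\bigl[R_{12}(\bfu,-w)R_{21}(\bfu,w)
-R_{23}(\bfu-\hbar h_1,w)R_{32}(\bfu-\hbar h_1,-w)\bigr]\clP_{13}\,.
\end{aligned}
\end{equation}
By (\ref{Runi}), both products in the bracket equal $l^2(\wp(l\hbar)-\wp(w))$. So this residue
vanishes too, and (\ref{Dqp}) shows that $D$ is entire.

\medskip
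\noindent\underline{\emph{3. Blocks with non-trivial multiplier.}}
Let $f$ be a matrix entry of the block $V[ijk]\to V[i'j'k']$ of $D$. Iterating (\ref{Dqp}) $l$
times gives
\[
f(z+l)=f(z)\,,\qquad f(z+l\tau)=\bfe(c)f(z)\,,\qquad
c=l\bigl(u_i-u_{i'}-(\delta_{ij}+\delta_{ik})\hbar\bigr)\,.
\]
By Lemma \ref{van}, $f=0$ unless $i'=i$ and $i\notin\{j,k\}$.

\medskip
\noindent\underline{\emph{4. Blocks with $i'=i\notin\{j,k\}$.}}
Since colours are only permuted, we may assume that $(j',k')$ is $(j,k)$ or $(k,j)$. The colour
$i$ occurs exactly once, and it starts and ends in the first tensor factor. If one of
$R_{12},R_{13}$ moved it away, the other could not bring it back, because $R_{23}$ does not
stand between them. So only the $\rho$-terms of $R_{12}$ and $R_{13}$ contribute. Let $r(\bfu)$
be the block $V[jk]\to V[j'k']$ of $R(\bfu,w)$. The blocks of $X$ and $Y$ are then
\[
\sigma(j',k')\,r_{23}(\bfu)\quad\hbox{and}\quad\sigma(k,j)\,r_{23}(\bfu-\hbar e_i)\,,
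\qquad\hbox{where}\quad\sigma(j,k)=\rho(u_{ij})\,\rho(u_{ik}+\delta_{jk}\hbar)\,.
\]
They are equal, since $\sigma(j,k)=\sigma(k,j)$ and $r$ does not depend on $u_i$. Hence $D=0$.
\fin

\subsection{Normalization}\label{norm}

The proof also determines which functions $\rho$ are admissible.

\begin{predl}\label{iff}
Let $p\geq2$, and let $\rho$ in (\ref{R}) be any meromorphic function of $x$ and $\hbar$. Then
the QDYB equation is equivalent to (\ref{rho}).
\end{predl}

\pf
Sufficiency was proved above. For necessity we use the familiar passage from the Yang--Baxter
equation to unitarity (see e.g.\ \cite[Section 2.2]{CKS}). Formulae (\ref{scal}) and
(\ref{res0}) hold for every $\rho$. They show that the bracket in (\ref{res0}) acts on $V[122]$
as
\[
l^2\wp(lu_{12})+\rho(u_{12})\rho(-u_{12})-l^2\wp(l\hbar)\,,
\]
and this must vanish if $D=0$. \fin

The matrix printed in \cite[(3.26)]{LOSZ} has the form
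\begin{equation}\label{printed}
\sum_{i,j}\sum_a\vf_{-a}(-x_{ij},z)\,E^a_{ij}\otimes E^{-a}_{ji}
+\sum_{i\neq j}\rho^0(u_{ij})\,E^0_{ii}\otimes E^0_{jj}\,,
\end{equation}
where
\[
E^a_{ij}=E_{ij}\otimes T_a\,,\qquad
T_a=\kappa\,\bfe\Bigl(\frac{a_1a_2}{2l}\Bigr)Q^{a_1}\La^{a_2}\,,\qquad
\kappa=\frac{l}{2\pi\sqrt{-1}}\,.
\]
We have $T_a\otimes T_{-a}=\kappa^2S_a$ and $\vf_{-a}(-x,z)=-\vf_a(x,-z)$. Hence
(\ref{printed}) is $-\kappa^2R(\bfu,-z)$ with $\rho=-\rho^0$. The QDYB equation is unaffected
by a constant factor and by the change $(z,w)\to(-z,-w)$. So Theorem \ref{main} proves it for
(\ref{printed}) with
\[
\rho^0(x)=l\,\phi(-lx,l\hbar)\,.
\]
The leading $l$ is the factor mentioned in the Introduction. It appears as $l^2$ in
\cite[(3.34), (3.37)]{LOSZ}, and by Proposition \ref{iff} it cannot be dropped when $p,l>1$.
The normalization of \cite{SZ1} agrees with ours: divide (\ref{R}) by $l$, and take $l\bfu$
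and $l\hbar$ as the new parameters.

\section{Appendix: Elliptic Functions and Heisenberg Matrices}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{The Kronecker and Weierstrass Functions}

Let $\vth$ be the odd Jacobi theta function. Its zeros are simple and form the lattice $L$, and
$\vth(z+1)=-\vth(z)$, $\vth(z+\tau)=-\bfe(-z-\tau/2)\vth(z)$. It follows that the Kronecker
function
\begin{equation}
\phi(x,z)=\frac{\vth'(0)\,\vth(x+z)}{\vth(x)\,\vth(z)}=\phi(z,x)=-\phi(-x,-z)
\end{equation}
has simple poles in $z$ on $L$, with residue $1$ at $z=0$. Its multipliers under $z\to z+1$ and
$z\to z+\tau$ are $1$ and $\bfe(-x)$. The functions
\begin{equation}\label{vf}
\vf_a(x,z)=\bfe(a_2z/l)\,\phi(x+\om_a,z)\,,\qquad\om_a=\frac{a_1+a_2\tau}l\,,
\end{equation}
therefore depend only on $a=(a_1,a_2)$ modulo $l$, and satisfy
\begin{equation}\label{vfp}
\begin{aligned}
\vf_a(x,z+1)&=\bfe(a_2/l)\,\vf_a(x,z)\,,&\qquad
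\vf_a(x,z)&=1/z+O(1)\,,\\
\vf_a(x,z+\tau)&=\bfe(-x-a_1/l)\,\vf_a(x,z)\,,&
\vf_{-a}(x,-z)&=-\vf_a(-x,z)\,.
\end{aligned}
\end{equation}

We use two classical formulae for the Weierstrass function $\wp$ of $L$:
\begin{gather}
\phi(x,z)\,\phi(x,-z)=\wp(x)-\wp(z)\,,\label{wp1}\\
\sum_{a\in(\mZ/l\mZ)^2}\wp(x+\om_a)=l^2\wp(lx)\,.\label{wp2}
\end{gather}
Both sides of (\ref{wp1}) are even elliptic functions of $z$. They have a single pole modulo
$L$, with principal part $-z^{-2}$, and they vanish at $z=x$. So they are equal. Both sides of
(\ref{wp2}) have periods $1/l$ and $\tau/l$ and the same principal parts, so they differ by a
constant. The integral $I$ of $\wp$ over a horizontal unit segment avoiding the poles does not
depend on the segment. Each side of (\ref{wp2}) integrates to $l^2I$ over such a segment, so
the constant is zero.

\subsection{Clock and Shift Matrices}

On a basis $v_m$, $m\in\mZ/l\mZ$, of $\mC^l$ define
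\begin{equation}\label{QL}
Qv_m=\bfe(m/l)\,v_m\,,\qquad\La v_m=v_{m-1}\,.
\end{equation}
Then $Q^l=\La^l=1$ and $\La Q=\bfe(1/l)\,Q\La$. Put
\begin{equation}\label{Sa}
t_a=Q^{a_1}\La^{a_2}\,,\qquad S_a=t_a\otimes t_a^{-1}\,.
\end{equation}
The product $t_at_b$ is proportional to $t_{a+b}$, and ${\rm tr}\,t_a=0$ for $a\neq0$. Hence
$\{t_a\}$ and $\{t_a^{-1}/l\}$ are dual bases of ${\rm End}(\mC^l)$ for the trace form, whose
canonical tensor is the flip $P$. So the $S_a$ are linearly independent, and
\begin{equation}\label{S1}
\sum_aS_a=lP\,,\qquad PS_aP=S_{-a}=S_a^{-1}\,,\qquad S_aS_b\in\mC\,S_{a+b}\,.
\end{equation}
Finally, the commutation relation between $Q$ and $\La$ gives
\begin{equation}\label{S2}
Q_1^{-1}S_aQ_1=\bfe(a_2/l)\,S_a\,,\qquad\La_1^{-1}S_a\La_1=\bfe(-a_1/l)\,S_a\,.
\end{equation}

\end{document}
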